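# Quantum critical points at the smectic-nematic transition of stripe forming systems with long ranged interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero temperature melting of a two-dimensional stripe phase into a nematic, with the orientational stiffness associated with a repulsion decaying as $1/r^\sigma$. An earlier treatment at fixed smectic amplitude predicted a first order transition for $\sigma>4/3$ and a continuous one otherwise. We include the critical smectic fluctuations and find that the threshold is $\sigma=1$, and that it separates universality classes. The three-dimensional XY fixed point is stable for $\sigma\le1$, with a logarithmically growing anisotropy in the Coulomb case. Just above $\sigma=1$ it gives way to a new stable fixed point. There $z=1$, and the correlation lengths along and across the stripes obey $\xi_y\sim\xi_x^{2/(1+\sigma)}$ to all orders in $\sigma-1$. For an order parameter with $N\gg1$ components, a stable critical point exists for every $\sigma$, including dipolar and short range interactions. We compute its exponents to order $1/N$.

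## I. Introduction

Stripe patterns occur in quantum Hall systems, doped Mott insulators and dipolar gases [1]. In a rotationally invariant plane, dislocations destroy their positional order at any finite temperature [2], so a smectic-nematic transition can take place only at $T=0$. This transition is difficult because the nematic Goldstone mode couples to the smectic order parameter like one component of a gauge field.

Mendoza-Coto, Barci and Stariolo [3] studied it for a repulsion $1/r^\sigma$. Following Halperin, Lubensky and Ma [4], they integrated out the Goldstone mode at fixed smectic amplitude. They concluded that the transition is first order for $\sigma>4/3$ and second order for $\sigma\le4/3$, and did not determine its universality class. For short range interactions, the dual gauge theory of Radzihovsky [5] leaves the critical behavior open, and a later review lists it as an open problem [6]. The metallic case is different, because Landau damping makes the coupling irrelevant [7].

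Several ideas used below come from related problems. Anisotropic scaling at the classical nematic to smectic-A transition, and the special role of the splay constant, go back to Refs. [8,9]. With short range stiffness, our action is formally that of a classical smectic whose director is confined to a plane, a problem studied by Halsey and Nelson [10]. If the direction along the stripes is read as time, the action resembles that of charges with Coulomb interactions. In that setting it is known that a nonanalytic kernel fixes an exponent exactly [11,12], and velocity renormalization has been computed at large $N$ for bosons [12] and fermions [13]. Extracting such a renormalization from the stress tensor term of an operator product is an idea used for disordered systems in Ref. [14].

In this work we construct the critical theory of the action of Ref. [3]. Let $\xi_x\sim|t|^{-\nu}$ be the correlation length across the stripes, with $t$ the distance to the transition. Let $\xi_y\sim\xi_x^{\zeta}$ and $\xi_\tau\sim\xi_x^{z}$ be the correlation length along the stripes and the correlation time. We obtain three results.

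1. For the physical one-component order parameter, the XY fixed point is stable for $\sigma\le1$ and unstable for all $\sigma>1$. At $\sigma=1$ the ratio $\xi_y/\xi_x$ vanishes as a universal power of $\ln\xi_x$.
2. For the same order parameter and small $\sigma-1>0$, the transition is controlled by a stable fixed point with $z=1$ and $\zeta=2/(1+\sigma)$ exactly.
3. For $N$ components and large $N$, a stable critical point exists for all $\sigma$, and nothing happens at $\sigma=4/3$.

The exponents are collected in Table I. These are renormalization group results, controlled by a small parameter. For $N=1$ and $\sigma$ well above 1 there is no such parameter, and we do not settle the order of the transition there.

Section II presents the model and its expansion parameter, and Section III derives the flow equations. Section IV solves them for $N=1$ and Section V for large $N$. Section VI compares the results with Ref. [3].

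## II. Quantum theory of the smectic-nematic transition

### A. The model

Let the stripes have wave vector $k_0\hat x$ and complex amplitude $\psi$. Let $\theta=k_0n_y$, where $n_y$ is the transverse fluctuation of the director. The McMillan-de Gennes action is

$$
\mathcal S=\int d\tau\,d^2x\Big[Z_\tau|\partial_\tau\psi|^2+Z_x|\partial_x\psi|^2+Z_y|(\partial_y-i\theta)\psi|^2+r|\psi|^2+u|\psi|^4\Big]+\frac12\int\frac{d\omega\,d^2k}{(2\pi)^3}K|\theta|^2, \tag{1}
$$

$$
K=g_0\omega^2+g_1k_y^2+g_2k_x^2+g\times\begin{cases}k^\sigma&\text{(kernel I)},\\ k_y^2k^{\sigma-2}&\text{(kernel II)}.\end{cases} \tag{2}
$$

We have included the time derivative of $\psi$, which Ref. [3] did not need for a uniform amplitude. Kernel II is the stiffness obtained there from the theory of dislocations. Kernel I is the isotropic simplification used there for this transition. We treat both.

We take $g$ as a given parameter of the effective theory. If $\sigma\ge2$, or if a particular system has $g=0$, the local terms dominate and we set $\sigma=2$. We also allow $\psi$ to have $N$ complex components, the physical value being $N=1$.

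### B. A Ward identity

The $\psi$ part of Eq. (1) is invariant under

$$
\psi\to e^{i\chi(y)}\psi,\qquad \theta\to\theta+\chi'(y). \tag{3}
$$

The remaining part, $\mathcal S_\theta$, is quadratic, so its variation is linear in $\theta$. Making the change of variables (3) in the functional integral then shows that $\Gamma-\mathcal S_\theta$ is invariant, where $\Gamma$ is the exact effective action.

It follows that $\theta$ scales as $k_y$, and that its self-energy vanishes at $\omega=k_x=0$. In particular, $g$ and $g_1$ are not renormalized. At a fixed point with $\zeta\le1$, the scaling eigenvalue of $g$ is therefore exactly

$$
y_g=1+z-(1+\sigma)\zeta. \tag{4}
$$

At the XY fixed point $\theta$ is frozen, which corresponds to $g=\infty$, and $z=\zeta=1$. Then $y_g=1-\sigma$. So this point is stable for $\sigma<1$ and unstable for every $\sigma>1$.

### C. The dressed orientational mode

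Define $v=(Z_\tau/Z_x)^{1/2}$ and $\delta=(Z_y/Z_x)^{1/2}$, and rescale

$$
\mathbf p=(p_\tau,p_x,p_y)=(v\omega,\,k_x,\,\delta k_y),\qquad \theta\to\theta/\delta .
$$

The $\psi$ action becomes isotropic, and $K$ is multiplied by $v/\delta$. We write $c=p_y/p$, and call $\varphi$ the azimuth of $\mathbf p$ measured from the $x$ axis. Brackets $\langle\cdots\rangle$ denote averages over the directions of $\mathbf p$.

At criticality and $\theta=0$, the field $\psi$ is described by the O($2N$) conformal field theory. Let $C_J$ and $C_T$ be the central charges of its U(1) current $J_\mu$ and its stress tensor $T_{\mu\nu}$. We normalize them to $C_J=2$ and $C_T=3$ for a free complex field.

Current conservation fixes the polarization of $\theta$ to be $\Pi=(C_J/32)\,p\,(1-c^2)$. The dressed propagator is $D=(vK/\delta+\Pi)^{-1}$. The terms $g_0$ and $g_2$ are negligible against $\Pi$ at small $p$, and $g_1$ is negligible against $g$ for $\sigma<2$. Hence

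$$
w\equiv\Pi D=\frac{1-c^2}{1-c^2+\kappa\hat K},\qquad \kappa=\frac{32}{C_J}\,g\,v\,\delta^{-1-\sigma}p^{\sigma-1}. \tag{5}
$$

With $s^2=(1-c^2)\cos^2\varphi$, the two kernels give

$$
\hat K_{\rm I}=(c^2+\delta^2s^2)^{\sigma/2},\qquad \hat K_{\rm II}=c^2(c^2+\delta^2s^2)^{\sigma/2-1}. \tag{6}
$$

The function $w$ lies between 0 and 1 and measures the coupling to the director. For bounded $\delta$, both kernels obey ${\rm const}\cdot c^2\le\hat K\le{\rm const}$. For $\kappa\ge1$ this gives

$$
{\rm const}\cdot\kappa^{-1}\le\langle w\rangle\le{\rm const}\cdot\kappa^{-1/2}. \tag{7}
$$

We expand in loops of $\theta$. The lines are $D$, and the vertices are the exact connected correlators of the conformal theory. Vertices with an odd number of currents vanish by charge conjugation.

In quantities invariant under (3), current conservation attaches a factor $\sqrt{1-c^2}$ to each end of a line. A line therefore enters as $(1-c^2)D=32w/(C_Jp)$, which is bounded in angle. In a diagram with $L$ loops, choose $L$ lines with independent momenta. Each supplies an angular average of $w$, while $w\le1$ on the others. By this counting the diagram is of order $\langle w\rangle^L$. At large $N$ it is of order $N^{-L}$ for any $w$.

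The expansion is thus controlled if either $\langle w\rangle$ or $1/N$ is small. It does not require $u$ to be small.

## III. Renormalization group flow

### A. Flow equations

One loop adds to the action the term $-\frac12\int_pD(\mathbf p)J_y(\mathbf p)J_y(-\mathbf p)$, together with the contact term required by Eq. (3). Here $\int_p=\int d^3p/(2\pi)^3$. Introduce the orthonormal frame

$$
\hat{\mathbf p},\qquad \mathbf e=\frac{\hat{\mathbf y}-c\,\hat{\mathbf p}}{\sqrt{1-c^2}},\qquad \mathbf e'=\hat{\mathbf p}\times\mathbf e .
$$

By current conservation, $J_y=\sqrt{1-c^2}\,J_e$.

For $\mathbf p$ in a thin shell we use the operator product expansion of the two currents. The identity and the thermal operator shift the energy and $r$. Operators of dimension above 3 are irrelevant. The only logarithm comes from the stress tensor, whose contribution is

$$
J_e(\mathbf p)J_e(-\mathbf p)\supset\frac{\rm const}{p^2}\,\frac{C_J}{C_T}\big[T_{ee}-T_{e'e'}+12\gamma\,T_{\hat p\hat p}\big]. \tag{8}
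$$

This is Eq. (3) of Ref. [15], with the dependence on $C_J/C_T$ given by Eq. (6) of Ref. [16]. The constant does not depend on the theory. The parameter $\gamma$ obeys the conformal collider bound $|\gamma|\le1/12$ [16,17], and equals $-1/12$ for free scalars.

Since $T_{\mu\nu}$ is traceless, the bracket equals $2T_{ee}+b\,T_{\hat p\hat p}$, where

$$
b=1+12\gamma\in[0,2].
$$

Adding $T_{\mu\mu}$ to the action rescales the coordinate $x_\mu$, so Eq. (8) renormalizes the ratios of the $Z_\mu$. The off-diagonal components average to zero.

We fix the constant with a free complex field, for which $C_J/C_T=2/3$ and $b=0$. Its self-energy at momentum $\mathbf q$ is $-\int_pD\,(2q_y+p_y)^2/(\mathbf q+\mathbf p)^2$, up to a constant. The part quadratic in $\mathbf q$ is

$$
-\int_p\frac{D}{p^2}\Big[4(q_y-c\,\mathbf q\cdot\hat{\mathbf p})^2-c^2q^2\Big]=-\int_p\frac{D}{p^2}\Big[4(1-c^2)(\mathbf q\cdot\mathbf e)^2-c^2q^2\Big].
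$$

With the shell at $p=\Lambda e^{-\ell}$, this gives $d\ln Z_\mu/d\ell=-(2/\pi^2)\langle pD(1-c^2)e_\mu^2\rangle$, up to a term independent of $\mu$.

For a general theory, Eq. (8) replaces $e_\mu^2$ by $(3C_J/2C_T)(e_\mu^2+b\hat p_\mu^2/2)$. We also have $pD(1-c^2)=32w/C_J$. Therefore

$$
\frac{d\ln Z_\mu}{d\ell}=-\frac{48}{\pi^2C_T}\big\langle w\,(2e_\mu^2+b\,\hat p_\mu^2)\big\rangle+(\text{independent of }\mu). \tag{9}
$$

Define $a_x=-d\ln\delta/d\ell$ and $a_\tau=-d\ln(\delta/v)/d\ell$. Inserting $e_y^2=1-c^2$, $e_x^2=c^2\cos^2\varphi$, $\hat p_y^2=c^2$ and $\hat p_x^2=s^2$ gives

$$
a_x=\frac{24}{\pi^2C_T}\big\langle wH(c,\cos^2\varphi)\big\rangle,\qquad a_\tau=\frac{24}{\pi^2C_T}\big\langle wH(c,\sin^2\varphi)\big\rangle, \tag{10}
$$

$$
H(c,\eta)=2-b\eta-(2-b)(1+\eta)c^2 .
$$

Because $g$ is not renormalized, the definition of $\kappa$ closes the system:

$$
\frac{d\ln\kappa}{d\ell}=1-\sigma+a_\tau+\sigma a_x,\qquad \frac{d\ln\delta}{d\ell}=-a_x . \tag{11}
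$$

At a fixed point, $\zeta=1-a_x$ and $z=1+a_\tau-a_x$. The first equation in (11) then reproduces Eq. (4).

Equation (10) can be checked against known Coulomb results by reading $y$ as time.

- For a weak interaction $D=e^2/(p\sqrt{1-c^2})$ and scalars ($b=0$), it gives $a_x=5e^2/32\pi$, as in Ref. [12].
- For the same interaction and Dirac fermions ($b=2$), it gives $e^2/8\pi$. This is the velocity renormalization of graphene [18].
- For $w=1$ and $N_f$ four-component fermions ($C_T=6N_f$), it gives $4/\pi^2N_f$, as in Ref. [13].

### B. Direction of the flow

The function $H$ changes sign, but $a_x$ and $a_\tau$ do not. To see this, note that at fixed $\varphi$ and $\sigma\le2$ the ratio $\hat K/(1-c^2)$ increases with $c\in(0,1)$. Indeed,

$$
\Big(\frac{\hat K_{\rm I}}{1-c^2}\Big)^{2/\sigma}=\frac{c^2}{(1-c^2)^{2/\sigma}}+\frac{\delta^2\cos^2\varphi}{(1-c^2)^{2/\sigma-1}},\qquad
\frac{\hat K_{\rm II}}{1-c^2}=\frac{c^\sigma}{1-c^2}\Big(1+\frac{\delta^2s^2}{c^2}\Big)^{\sigma/2-1},
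$$

and every term or factor is nondecreasing. So $w$ decreases with $c$. Since $b\le2$, $H$ is also nonincreasing.

Chebyshev's integral inequality gives $\int_0^1wH\,dc\ge\int_0^1w\,dc\int_0^1H\,dc$. For $0\le\eta\le1$ we have $\int_0^1H\,dc\ge(2-b)/3$ and $H\le2$. Therefore

$$
\frac{8(2-b)}{\pi^2C_T}\langle w\rangle\le a_x,\,a_\tau\le\frac{48}{\pi^2C_T}\langle w\rangle. \tag{12}
$$

For any $b<2$, the anisotropy $\delta$ decreases along every trajectory. As $\delta\to0$, both kernels reduce to $|c|^\sigma$. The theory then acquires a rotation symmetry in the $(\tau,x)$ plane, which forces $z=1$ to all orders. On this invariant line,

$$
a_x=a_\tau=a(\kappa)=\frac{12}{\pi^2C_T}\int_0^1dc\,\frac{(1-c^2)\big[4-b-3(2-b)c^2\big]}{1-c^2+\kappa c^\sigma}. \tag{13}
$$

It remains to consider operators omitted from Eq. (1). Rotational invariance forbids a mass for $\theta$. A term $J_x$ only shifts $k_0$. The nonlinear completion of the rotation symmetry adds $\theta^2J_x$ and $\theta T_{xy}$, whose relative size is $p/(k_0\delta^2)\propto e^{-(2\zeta-1)\ell}$. These are irrelevant at all the fixed points below, where $\zeta$ is close to 1. The other allowed operators are irrelevant in the O($2N$) theory, and small corrections cannot change that.

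## IV. One-component stripes: Quantum criticality

For $N=1$, the conformal bootstrap gives $C_T/3=0.9442(6)$ and $\gamma=-0.0808(5)$ [16], so $b\simeq0.03$. These numbers enter only the constant $A$ and the exponent in Eq. (16). The fixed point structure requires only $b<2$. We define

$$
A=\frac{12(4-b)}{\pi^2C_T}\simeq1.70 ,
$$

and consider trajectories that start at weak coupling, that is, at large $\kappa$.

### A. $\sigma<1$

By Eqs. (11) and (12), $\kappa$ grows at least as fast as $e^{(1-\sigma)\ell}$. By Eq. (7), $\langle w\rangle$ then decays exponentially, so $\delta$ and $v$ tend to finite limits. The transition is in the three-dimensional XY class, with $z=\zeta=1$ and $\nu\simeq0.672$ [19].

### B. $\sigma=1$

In the Coulomb case $\kappa$ still grows, but slowly. We first show that $\delta\to0$. If $\delta$ had a positive limit, $\int a_x\,d\ell$ would converge. By Eqs. (11) and (12), $\kappa$ would stay bounded. Equations (7) and (12) would then keep $a_x$ bounded away from zero, which is a contradiction.

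Moreover, $d\ln(\kappa\delta)/d\ell=a_\tau\ge{\rm const}\cdot a_x$. So $\kappa\delta$ diverges at least as a positive power of $1/\delta$. The exponents remain those of the XY model, but the ratio $\xi_y/\xi_x$, which equals $\delta$ at $\ell\simeq\ln\xi_x$, tends to zero.

*Kernel I.* For $\kappa\delta\gg1$, the integral over $c$ is logarithmic and is cut off at $c\sim\delta$. With $\mathcal L=\ln(1/\delta)$, Eq. (10) gives

$$
a_x,\,a_\tau=\frac{A}{\kappa}\big[\mathcal L+O(1)\big].
$$

Hence $d\ln\kappa/d\mathcal L=2+O(1/\mathcal L)$ and $d\ell/d\mathcal L\simeq\kappa/A\mathcal L$. Integrating gives $\ell=e^{2\mathcal L}\mathcal L^{O(1)}$. Up to powers of $\ln\ln\xi_x$,

$$
\xi_y/\xi_x\sim(\ln\xi_x)^{-1/2}. \tag{14}
$$

*Kernel II.* Now the region $c\ll\delta$ dominates. There $w\simeq[1+\kappa c^2/(\delta|\cos\varphi|)]^{-1}$, so

$$
\int_0^1w\,dc\simeq\frac\pi2\Big(\frac{\delta|\cos\varphi|}{\kappa}\Big)^{1/2}.
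$$

The rest of the integral is smaller by a factor $\mathcal L/\sqrt{\kappa\delta}$. With the weight $|\cos\varphi|^{1/2}$, the mean of $\cos^2\varphi$ is $3/5$. Thus

$$
a_x=(2-\tfrac35b)\,W,\qquad a_\tau=(2-\tfrac25b)\,W,\qquad W\propto(\delta/\kappa)^{1/2}. \tag{15}
$$

Equation (11) gives $dW/d\ell=-(3-\frac45b)W^2$, so $W\simeq1/[(3-\frac45b)\ell]$. Integrating $a_x$, we find

$$
\xi_y/\xi_x\sim(\ln\xi_x)^{-(10-3b)/(15-4b)},\qquad \frac{10-3b}{15-4b}\simeq0.666 . \tag{16}
$$

The isotropic simplification of the kernel therefore changes the logarithmic exponent in the Coulomb case.

### C. $\sigma>1$

Let $\sigma=1+\epsilon$ with $0<\epsilon\ll1$. By Eqs. (7), (11) and (12), $\kappa$ increases when it is below a constant times $1/\epsilon$. It decreases when it is above a constant times $1/\epsilon^2$. The trajectory therefore stays at weak coupling, with $a_x$ bounded away from zero.

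It follows that $\delta\to0$ exponentially, and the flow reduces to

$$
\frac{d\ln\kappa}{d\ell}=-\epsilon+(1+\sigma)\,a(\kappa),\qquad a(\kappa)=\frac A\kappa\big[\ln\kappa+O(1)\big]. \tag{17}
$$

The second expression is the large $\kappa$ limit of Eq. (13), valid for $\epsilon\ln^2\kappa\lesssim1$. In this region $a$ is decreasing, so there is a single zero,

$$
\kappa_*\simeq\frac{2A}{\epsilon}\ln\frac1\epsilon .
$$

It attracts the flow. To leading order, the eigenvalue of $\kappa$ is $-\epsilon$ and that of $\delta$ is $-\epsilon/2$. The only relevant parameter is $r$, so this is a critical point. It is the same for both kernels.

At this point $\langle w\rangle=O(\epsilon)$. Higher loops change $a(\kappa)$ by a relative amount $O(\epsilon)$, so they shift the zero without removing it. The fixed point has $\delta=0$, which gives $z=1$. It has finite nonzero $\kappa$, which gives $y_g=0$. Equation (4) then yields, to all orders in $\epsilon$,

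$$
z=1,\qquad \zeta=\frac{2}{1+\sigma}. \tag{18}
$$

The exponent $\nu$ differs from its XY value by $O(\epsilon)$.

## V. Arbitrary interaction range: the $1/N$ expansion

### A. Fixed points

At large $N$ we have $C_T=3N$ and $b=0$ to leading order. The flow is then controlled for every $\kappa$. For $\sigma\le1$, the arguments of Section IV again lead to the decoupled O($2N$) fixed point.

There is also a strong coupling fixed point at $\kappa=0$, where $w=1$. Since $\langle H\rangle=1$, Eq. (10) gives

$$
z=1,\qquad \zeta=1-\frac{8}{\pi^2N}. \tag{19}
$$

This is the bosonic counterpart of the infinite-charge point of Ref. [13], which is unstable in the Coulomb problem. Here Eq. (4) shows that it is stable when

$$
\sigma>\sigma_*=1+\frac{16}{\pi^2N}. \tag{20}
$$

This range includes short range and dipolar interactions, so we call it the short range fixed point.

In the remaining interval, $\epsilon=\sigma-1$ is of order $1/N$, and we may set $\sigma=1$ inside Eq. (13). As before, $\kappa$ stays bounded and $\delta\to0$. The flow becomes

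$$
\frac{d\ln\kappa}{d\ell}=-\epsilon+\frac{8F(\kappa)}{\pi^2N},\qquad F(\kappa)=\int_0^1\frac{4-6c^2}{1+\kappa h(c)}\,dc,\qquad h=\frac{c}{1-c^2}. \tag{21}
$$

We have $F(0)=2$ and $F(\infty)=0$. At small $\kappa$, $F=2+\kappa[\ln(1/\kappa)-3]+O(\kappa^2\ln\kappa)$, so $F$ initially rises.

The function $F$ has exactly one maximum. To prove this, let $h_0$ be the value of $h$ at $c^2=2/3$, and write

$$
(1+\kappa h_0)^2F'(\kappa)=-\int_0^1(4-6c^2)\,h\,\Big(\frac{1+\kappa h_0}{1+\kappa h}\Big)^2dc .
$$

The last factor increases with $\kappa$ where $4-6c^2>0$, and decreases where $4-6c^2<0$. The right side is therefore strictly decreasing in $\kappa$, and $F'$ changes sign only once.

For $1<\sigma<\sigma_*$, the equation $F(\kappa_*)=\pi^2N\epsilon/8$ thus has exactly one solution. It lies on the decreasing branch and is stable. This is the long range fixed point of Section IV C, and it obeys Eq. (18).

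The maximum of $F$ is only slightly above 2; the small $\kappa$ expansion puts it near $2.02$. So in a narrow window above $\sigma_*$, the long range and short range fixed points are both stable. In every case, a stable critical point exists.

### B. The correlation length exponent

We extract $\nu$ from the ground state energy density $\mathcal F$, following Abe and Hikami [20]. Replace the quartic term by the constraint $|\psi|^2=N(\int_pp^{-2}-t)$, imposed with a multiplier field $\lambda$.

At $N=\infty$ and $t>0$, the gap is $m=4\pi t$, and

$$
\mathcal F_0=N\Big(tm^2-\frac{m^3}{6\pi}\Big)=\frac{N(4\pi t)^3}{12\pi}.
$$

For $t<0$ there is a condensate $|\psi_0|^2=-Nt$, and $\mathcal F_0=0$.

Write the polarizations of $\lambda$ and $\theta$ as their critical values, $N/8p$ and $\Pi$, multiplied by functions $L_\lambda$ and $L_\theta$ of $X=4\pi t/p$. For $t>0$, the standard massive bubbles [21] give

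$$
L_\lambda=\frac2\pi\arctan\frac1{2X}=1-\frac{4X}{\pi}+\frac{16X^3}{3\pi}+\dots,
$$

$$
L_\theta=(1+4X^2)L_\lambda-\frac{4X}{\pi}=1-\frac{8X}{\pi}+4X^2-\frac{32X^3}{3\pi}+\dots \tag{22}
$$

For $t<0$, integrating out the amplitude and phase of the condensate adds $2|\psi_0|^2/p^2$ to the first polarization and $2|\psi_0|^2(1-c^2)$ to the second. Hence

$$
L_\lambda=1-\frac{4X}{\pi},\qquad L_\theta=1-\frac{8X}{\pi}. \tag{23}
$$

The fields $\lambda$ and $\theta$ do not mix, so the first correction to the energy is

$$
\mathcal F_1=\frac12\int_p\Big\{\ln L_\lambda+\ln\big[1+w(L_\theta-1)\big]\Big\}. \tag{24}
$$

The terms of order $X$ and $X^2$ shift the critical point and the regular background. The term of order $X^3$ produces $t^3\ln(1/|t|)$.

Because $2-\alpha=3$ at $N=\infty$, this logarithm mixes with the regular $t^3$ term. The mixing is removed by comparing the two sides of the transition. Write

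$$
\mathcal F=\mathcal F_{\rm reg}+A_\pm|t|^{2-\alpha},\qquad 2-\alpha=3-\vartheta .
$$

Across $t=0$, the coefficient of $t^3$ jumps by $A_++A_-$, which equals $N(4\pi)^3/12\pi$ to leading order. The coefficient of $t^3\ln(1/|t|)$ jumps by $\vartheta$ times this amount.

From Eqs. (22) and (23), the coefficient of $X^3$ inside the braces of Eq. (24) jumps by

$$
\frac{16}{3\pi}-\frac{32w}{3\pi}+\frac{32w^2}{\pi}=\frac{Y}{3\pi},\qquad Y=16-32w+96w^2 .
$$

The coefficient of the logarithm therefore jumps by $(4\pi)^3\langle Y\rangle/12\pi^3$, and $\vartheta=\langle Y\rangle/\pi^2N$.

We now use hyperscaling, $2-\alpha=\nu(1+z+\zeta)$, with $z=1$ and $1-\zeta=8\langle w(2-3c^2)\rangle/\pi^2N$. The result is

$$
\nu=1-\frac{8}{3\pi^2N}\Big[2-6\langle w\rangle+12\langle w^2\rangle+3\langle c^2w\rangle\Big]. \tag{25}
$$

At the long range fixed point, $w=1/[1+\kappa_*h(c)]$. At the short range fixed point, $w=1$ and

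$$
\nu=1-\frac{24}{\pi^2N}. \tag{26}
$$

Two known limits check the calculation. Setting $w=0$ gives the O($2N$) value $\nu=1-16/3\pi^2N$. A full gauge field has two transverse modes with $w=1$ and no anisotropy. In that case $Y=16+2\cdot64$, which gives the value $\nu=1-48/\pi^2N$ of the Abelian Higgs model [4,21].

**Table I.** Critical behavior at the smectic-nematic quantum phase transition. In all cases $z=1$. The large $N$ entries hold to order $1/N$, except for $\zeta=2/(1+\sigma)$, which is exact.

| Components | Range | Fixed point | $\zeta$ | $\nu$ |
|---|---|---|---|---|
| $N=1$ | $\sigma<1$ | XY | $1$ | $0.672$ |
| $N=1$ | $\sigma=1$ | XY with logarithms, Eqs. (14), (16) | $1$ | $0.672$ |
| $N=1$ | $0<\sigma-1\ll1$ | long range | $2/(1+\sigma)$ | $0.672+O(\sigma-1)$ |
| $N\gg1$ | $\sigma\le1$ | O($2N$) | $1$ | $1-16/3\pi^2N$ |
| $N\gg1$ | $1<\sigma<\sigma_*$ | long range | $2/(1+\sigma)$ | Eq. (25) |
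| $N\gg1$ | $\sigma>\sigma_*$ | short range | $1-8/\pi^2N$ | $1-24/\pi^2N$ |

## VI. Discussion and Conclusions

The value $4/3$ in Ref. [3] arises from comparing a term $|\psi|^{1+4/\sigma}$, generated by the director at fixed amplitude, with the quartic term. That calculation omits the polarization $\Pi\sim p$ of the critical smectic fluctuations. For every $\sigma>1$, this polarization overtakes the bare stiffness $p^\sigma$ at long wavelengths. Once it is included, as in Eq. (24), the term $|\psi|^{1+4/\sigma}$ is replaced by a logarithm that only corrects the exponents.

The fixed amplitude calculation can still describe a first order transition at small $u$, outside the basins of attraction found here. It does not imply that the transition must be first order for $\sigma>4/3$, and at large $N$ we have shown that it need not be.

The exponents have direct consequences for elasticity. Since the singular energy density scales as $(\xi_\tau\xi_x\xi_y)^{-1}$ and $z=1$, the compression modulus of the smectic vanishes as $1/\xi_y$. The bend stiffness of the nematic diverges as $\xi_y$. At the long range critical point, the characteristic frequency along the stripes is $\omega\sim|k_y|^{(1+\sigma)/2}$. This exponent lies halfway between the nematic value $\sigma/2$ and the smectic value $1+\sigma/2$ of Ref. [3].

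Two questions remain open for $N=1$. The $O(\epsilon)$ correction to $\nu$ requires a four-point function of the XY theory, which we have not evaluated. We have also not determined how far in $\sigma$ the long range fixed point survives. Its loop parameter is of order $1-\zeta=(\sigma-1)/(\sigma+1)$, which is only $1/7$ at $\sigma=4/3$. This suggests, but does not establish, that it persists beyond that value. Wherever it does persist, Eq. (18) holds without correction and can be tested in simulations.
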